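\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\veps}{\varepsilon}
\newenvironment{claimproof}{\par\noindent\textit{Proof of the claim:}\ }{\hfill$\blacksquare$\par\medskip}

\title{Tur\'anability of oriented graphs is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An oriented graph is \emph{Tur\'anable} if it is contained in all sufficiently large semi-regular near-tournaments. Araujo and Xiang conjectured that two explicit families of regular tournaments determine which oriented graphs are Tur\'anable, and that some finite list of families does so in any case. We give an explicit counterexample to the first conjecture, disprove the second, and show that no algorithm decides whether a given oriented graph is Tur\'anable.
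\end{abstract}

\maketitle

\section{Introduction}

Every fixed graph is forced by a sufficiently large minimum degree, and the Erd\H{o}s--Stone--Simonovits theorem gives the threshold asymptotically. For oriented graphs, even the largest possible minimum semi-degree may fail to force a given subgraph. This paper concerns the problem of recognizing the subgraphs that it does force.

An \emph{oriented graph} is a loopless digraph with at most one edge between any two vertices. Its \emph{minimum semi-degree} $\delta^0(G)$ is the least in-degree or out-degree of a vertex. Following~\cite{AX}, an $n$-vertex oriented graph with $\delta^0(G)=\lfloor (n-1)/2\rfloor$ is called a \emph{semi-regular near-tournament}. For odd $n$, these are the regular tournaments.

\begin{definition}[\cite{DHLMPT,AX}]
An oriented graph $H$ is \emph{Tur\'anable} if all sufficiently large semi-regular near-tournaments contain $H$. It is \emph{tileable} if all sufficiently large semi-regular near-tournaments of order divisible by $|H|$ can be partitioned into copies of $H$.
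\end{definition}

We also write $\kappa^0(H)$ for the infimum of those $\kappa$ for which all sufficiently large oriented graphs $G$ with $\delta^0(G)\ge\kappa|G|$ contain $H$. If $\kappa^0(H)<1/2$, then $H$ is Tur\'anable.

Let $D_s$ be obtained from the cyclic triangle by replacing each vertex with a transitive tournament of order $s$. Bollob\'as and H\"aggkvist~\cite{BH} proved that a tournament is Tur\'anable exactly when it lies in some $D_s$. DeBiasio, Han, Lo, Molla, Piga, and Treglown~\cite{DHLMPT} conjectured the same for all oriented graphs. Araujo and Xiang~\cite{AX} found a Tur\'anable oriented graph on five vertices that lies in no $D_s$. Chen, Lu, Wang, and Zhang~\cite{CLWZ} then found infinitely many such graphs, and also settled the tiling problem for Tur\'anable tournaments in semi-regular tournaments.

Araujo and Xiang proposed a corrected characterization in terms of two families of regular tournaments. Let $F_1$ be the cyclic triangle, and obtain $F_{r+1}$ by replacing each vertex of $F_r$ with a cyclic triangle. Let $C_{2k+1}^k$ be the tournament on $\Z_{2k+1}$ in which $ij$ is an edge when $j-i\in\{1,\dots,k\}$.

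\begin{conjecture}[Conjecture 1.8 in~\cite{AX}]\label{conj:AX}
The Tur\'anable oriented graphs are precisely those contained both in some $F_r$ and in some $C_{2k+1}^k$.
\end{conjecture}

Our first result is an explicit counterexample.

\begin{theorem}\label{thm:counter}
There is an oriented graph that is contained in some $F_r$ and in some $C_{2k+1}^k$, but is not Tur\'anable.
\end{theorem}

One might try to repair the conjecture by adding more families. Indeed, Araujo and Xiang~\cite[Section~6.1]{AX} expected that, even if Conjecture~\ref{conj:AX} failed, finitely many canonical families would suffice, as is the case for edge-ordered graphs. Our second result rules this out.

\begin{theorem}\label{thm:list}
There are non-Tur\'anable oriented graphs $H_1,H_2,\dots$ such that, whenever $i\ne j$, every sufficiently large semi-regular near-tournament contains $H_i$ or $H_j$.

Consequently, for any finitely many infinite families of semi-regular near-tournaments, some non-Tur\'anable oriented graph is contained in a member of each family.
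\end{theorem}

The second assertion follows from the first, since an infinite family can avoid at most one $H_i$. Our main result shows that there is no effective characterization of any other kind either.

\begin{theorem}\label{thm:main}
Each of the following properties of an oriented graph $H$ is undecidable:
\begin{enumerate}
\item[(i)] $H$ is Tur\'anable;
\item[(ii)] $\kappa^0(H)<1/2$;
\item[(iii)] $H$ is a subgraph of a tileable oriented graph.
\end{enumerate}
\end{theorem}

Undecidability is known elsewhere in extremal combinatorics, for instance for linear inequalities between homomorphism densities~\cite{HN} and for Tur\'an densities of hypergraphs (see~\cite{LL}). Our proof does not use those results.

All three theorems come from one construction. As we move forward along a transitive set in a regular tournament, we lose out-neighbors inside the set, and these must be regained elsewhere. We construct tournaments in which this balance is achieved by an order-reversing doubling map. The map assigns a binary sequence to each vertex, and we use these sequences to encode Post's correspondence problem. The main work is to show that forbidding a single oriented graph forces this structure.

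We prove Theorem~\ref{thm:counter} in Section~\ref{sec:counter} and extend the construction in Section~\ref{sec:layered}. Theorems~\ref{thm:list} and~\ref{thm:main} are proved in Section~\ref{sec:main}. Section~\ref{sec:conclusion} contains some remarks and open questions.

\subsection*{Notation}
Let $[n]\coloneqq\{1,\dots,n\}$, and let $|G|$ be the order of $G$. We write $u\to v$ if $uv$ is an edge, and $A\Rightarrow B$ if $a\to b$ for all $a\in A$ and $b\in B$. The out- and in-neighborhoods of $v$ are $N^+(v)$ and $N^-(v)$. A vertex $z$ \emph{separates} $u$ and $v$ if $u\to z\to v$ or $v\to z\to u$. A sequence of vertices is \emph{transitive} if each term sends an edge to all later terms.

We obtain $G(M)$ from $G$ by replacing each vertex with a transitive tournament of order $M$. The tournament $E_k$ consists of cyclic triangles $\Delta_1,\dots,\Delta_k$ with $\Delta_i\Rightarrow\Delta_j$ for $i<j$. The tournament $W_k$ consists of a transitive sequence $a_1,b_1,\dots,a_k,b_k$ and a vertex $w$ with $b_i\to w\to a_i$ for all $i$. It is one of the critically indecomposable tournaments of Schmerl and Trotter~\cite{ST}.

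\section{A non-Tur\'anable oriented graph contained in $F_r$ and $C_{2k+1}^k$}\label{sec:counter}

Let $Q_k$ consist of two disjoint transitive sequences $a_1,b_1,\dots,a_k,b_k$ and $y_1,\dots,y_k$, together with the edges $b_iy_i$ and $y_ia_i$ for $i\in[k]$. We will show that $Q_{101}$ proves Theorem~\ref{thm:counter}.

\begin{claim}\label{claim:Qin}
The graph $Q_k$ is contained in $C_{4k+1}^{2k}$, and in $F_r$ for large $r$.
\end{claim}

\begin{claimproof}
In $\Z_{4k+1}$, take $a_i=2i-1$, $b_i=2i$, and $y_i=2i+2k$. For large $r$, the tournament $F_{r-1}$ has a transitive subtournament of order $k$. Hence $F_r$ contains $E_k$, which contains $Q_k$.
\end{claimproof}

Let $m\ge2$ be even and let $I\coloneqq\{0,\dots,m-1\}$. For $x\in I$, define
\[
c(x)\coloneqq\lfloor 2x/m\rfloor\in\{0,1\}\qquad\text{and}\qquad f(x)\coloneqq(c(x)+1)m-1-2x.
\]
On each half of $I$, the map $f$ is a decreasing bijection onto $\{1,3,\dots,m-1\}$.

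For odd $L\ge5$, we take the vertex set $\Z_L\times I$. We split it into \emph{layers} $V_t\coloneqq\{t\}\times I$, and each layer into two \emph{classes} $V_t^c\coloneqq\{(t,x):c(x)=c\}$. Pairs of vertices at most two layers apart are oriented as follows. When a condition fails, the edge points the other way.
\begin{itemize}
\item[(T1)] $(t,x)\to(t,y)$ if $x<y$.
\item[(T2)] $(t,x)\to(t+1,y)$ if $y\ge f(x)$.
\item[(T3)] $(t,x)\to(t+2,y)$ if $c(x)=1$.
\end{itemize}

\begin{claim}\label{claim:degree}
Let $\veps\in\{0,1\}$ be the parity of $x$. Then $(t,x)$ has $5m/2-\veps$ out-neighbors in $V_{t-2}\cup\dots\cup V_{t+2}$.
\end{claim}

\begin{claimproof}
The numbers of out-neighbors in $V_{t-2},\dots,V_{t+2}$ are, in order,
\[
m/2,\qquad m-x-\veps,\qquad m-1-x,\qquad 2x+1-c(x)m,\qquad c(x)m.
\]
Their sum is $5m/2-\veps$.
\end{claimproof}

The following two properties are immediate from (T1) and (T2).
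\begin{itemize}
\item[(P1)] If $x,x'\in V_t^c$, $y\in V_{t+1}$, and $x'\to y\to x$, then $x\to x'$.
\item[(P2)] If $y,y'\in V_{t+1}$, $x\in V_t$, and $y\to x\to y'$, then $y\to y'$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
For $L=5$, the rules above define a tournament on $5m$ vertices, which is semi-regular by Claim~\ref{claim:degree}. By Claim~\ref{claim:Qin}, it suffices to show that this tournament does not contain $Q_{101}$.

Suppose that it does. There are ten classes, so for some $i<j$ the vertices $a_i,a_j$ lie in one class $C$ and $b_i,b_j$ lie in one class $C'$. Assume $C\neq C'$. There are edges in both directions between $C$ and $C'$, so they lie in consecutive layers. If $C'$ lies in the layer after that of $C$, then $a_i\to b_i\to a_j$ contradicts (P1). In the other case, $b_i\to a_j\to b_j$ contradicts (P1). Thus $C=C'\subseteq V_t$ for some $t$.

Since $a_i\to b_i\to y_i\to a_i$, the vertex $y_i$ is not in $V_t$, $V_{t-1}$, or $V_{t\pm2}$, by (T1), (P2), and (T3), respectively. So $y_i\in V_{t+1}$, and likewise $y_j\in V_{t+1}$. As $b_i\to a_j$ and $y_j\to a_j$, property (P1) forces $y_j\to b_i$. Now $y_j\to b_i\to y_i$, so (P2) gives $y_j\to y_i$, a contradiction.
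\end{proof}

\section{Layered tournaments and Post's correspondence problem}\label{sec:layered}

From now on, $L=2h+1\ge19$ is odd. We first isolate the local properties of the construction, leaving some freedom between layers at distance three or four.

\begin{definition}
A tournament is \emph{$L$-layered} if it comes with a partition into (possibly empty) classes $V_t^c$, where $t\in\Z_L$ and $c\in\{0,1\}$, such that the layers $V_t\coloneqq V_t^0\cup V_t^1$ satisfy the following for all $t$.
\begin{itemize}
\item[(A1)] $V_t$ is transitive, and $V_t^0\Rightarrow V_t^1$.
\item[(A2)] Properties (P1) and (P2) hold.
\item[(A3)] $V_t^1\Rightarrow V_{t+2}\Rightarrow V_t^0$.
\item[(A4)] The edges from $V_t$ to $V_{t+3}$ form a vertex-disjoint union of complete bipartite graphs, and so do the edges from $V_{t+4}$ to $V_t$.
\item[(A5)] $V_t\Rightarrow V_{t+j}$ for $5\le j\le h$.
\end{itemize}
\end{definition}

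Condition (A4) says that neither bipartite graph has two vertices on each side spanning exactly three edges.

\begin{lemma}\label{lem:stair}
In an $L$-layered tournament, let $a_1\to a_2\to a_3$ lie in $V_t^c$, and let $y,y'$ lie in a common class outside $V_t$. If
\[
\{a_2,a_3\}\Rightarrow y\to a_1\qquad\text{and}\qquad a_3\to y'\Rightarrow\{a_1,a_2\},
\]
then $y\in V_{t+1}$. If these six edges are all reversed, then $y\in V_{t-1}$.
\end{lemma}

\begin{proof}
Edges go in both directions between the two classes, so (A3) and (A5) exclude layers at distance two or at least five. Within $\{a_1,a_2,a_3\}$, the out-neighborhoods of $y$ and $y'$ are neither equal nor disjoint, and the same holds for their in-neighborhoods. So (A4) excludes distances three and four. Finally, (P2) excludes $V_{t-1}$ in the first case, and (P1) excludes $V_{t+1}$ in the second.
\end{proof}

An \emph{instance} is a pair $P=(g_1,g_2)$ of injective morphisms $\Sigma^*\to\Gamma^*$, where $\Sigma$ and $\Gamma$ are finite alphabets. A \emph{solution} is a nonempty word $w\in\Sigma^+$ with $g_1(w)=g_2(w)$. We allow $\Sigma=\emptyset$, in which case there is no solution. Post's correspondence problem remains undecidable in this injective form.

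\begin{theorem}[Lecerf~\cite{Lecerf}; see also~\cite{Ruohonen,KS}]\label{thm:pcp}
No algorithm decides whether a given instance has a solution.
\end{theorem}

Fix an instance $P$ and a new letter $\#$. Choose a multiple $\Lambda$ of $L$ and an injection $\gamma:\Gamma\cup\{\#\}\to\{0,1\}^{\Lambda-3}$. Define morphisms by $\alpha_1(b)\coloneqq000\gamma(b)$ and $\alpha_2(b)\coloneqq\gamma(b)000$. For $i\in[2]$, $a\in\Sigma$, and $w\in\Sigma^+$, set
\[
u_i(a)\coloneqq\alpha_i(g_i(a))\qquad\text{and}\qquad U_i(w)\coloneqq\alpha_i(g_i(w)\#).
\]
These words have length divisible by $L$, and $U_i(aw)=u_i(a)U_i(w)$. Comparing blocks of length $\Lambda$ gives two facts.
\begin{itemize}
\item[(C1)] If $w\ne w'$, then $U_i(w)$ is not a prefix of $U_i(w')$.
\item[(C2)] If a binary sequence begins with $U_1(w)$, and begins with $U_2(w)$ after its first three terms are deleted, then $w$ is a solution. Conversely, every solution satisfies $U_1(w)000=000U_2(w)$.
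\end{itemize}

A \emph{chain} of length $\ell$ in an $L$-layered tournament is a sequence of pairs $e_j=(a_j,b_j)$, $0\le j\le \ell$, where $a_j=b_j$ is allowed, such that for some $t$ and some $c_0,\dots,c_{\ell-1}\in\{0,1\}$ we have $a_\ell,b_\ell\in V_{t+\ell}$ and
\[
a_j,b_j\in V_{t+j}^{c_j}\quad\text{and}\quad a_{j+1}\Rightarrow\{a_j,b_j\}\Rightarrow b_{j+1}\qquad\text{for } 0\le j<\ell.
\]
The chain goes from $e_0$ to $e_\ell$ and \emph{spells} the word $c_0\dots c_{\ell-1}$. We identify each pair with the set of its entries when convenient.

\begin{definition}
An \emph{$(L,P)$-model} is an $L$-layered tournament in which the following hold for all $t\in\Z_L$, all $a\in\Sigma$, and all pairs $e\subseteq V_t$ and $e'\subseteq V_{t+3}$.
\begin{itemize}
\item[(R1)] If a chain from $e$ spells $U_1(a)$ and a chain from $e'$ spells $U_2(a)$, then $e\Rightarrow e'$.
\item[(R2)] If a chain from $e$ to $e_*$ spells $u_1(a)$, a chain from $e'$ to $e'_*$ spells $u_2(a)$, and $e_*\Rightarrow e'_*$, then $e\Rightarrow e'$.
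\item[(R3)] If a chain of length three goes from $e$ to $e'$, then $e\Rightarrow e'$ fails.
\end{itemize}
\end{definition}

All the conditions (A1)--(A5) and (R1)--(R3) pass to subtournaments and are invariant under cyclic shifts of the layers. Any violation is witnessed by at most $q$ vertices, where $q$ can be computed from $L$ and $P$.

\begin{lemma}\label{lem:solution}
If $w$ is a solution of $P$, then no chain in an $(L,P)$-model spells $U_1(w)000$.
\end{lemma}

\begin{proof}
Write $w=w_1\dots w_n$ with $w_i\in\Sigma$, and suppose that $e_0,e_1,\dots$ spells $U_1(w)000=000U_2(w)$. For $i\in[n]$, let
\[
s_i\coloneqq|u_1(w_1)\dots u_1(w_{i-1})|\qquad\text{and}\qquad t_i\coloneqq3+|u_2(w_1)\dots u_2(w_{i-1})|.
\]
Then $t_i-s_i\equiv3\pmod L$. By (R1), $e_{s_n}\Rightarrow e_{t_n}$. By (R2) and downward induction, $e_{s_i}\Rightarrow e_{t_i}$ for all $i$. For $i=1$, this contradicts (R3).
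\end{proof}

We now complete the construction of Section~\ref{sec:counter}. The \emph{itinerary} of $x\in I$ is the sequence $c(x),c(f(x)),c(f^2(x)),\dots$. For a binary word $u$, let $I_u$ be the set of $x\in I$ whose itinerary begins with $u$. Since $f$ is monotone on each half of $I$, induction on $|u|$ shows that $I_u$ is an interval, possibly empty. Let
\[
D\coloneqq\bigcup_{w\in\Sigma^+}I_{U_1(w)}\times I_{U_2(w)}.
\]
By (C1), for each $i\in[2]$ the intervals $I_{U_i(w)}$ are pairwise disjoint. Let $T(L,P,m)$ be the tournament on $\Z_L\times I$ given by (T1)--(T3) and the following rules.
\begin{itemize}
\item[(T4)] $(t,x)\to(t+3,y)$ if $(x,y)\in D$, and $(t,x)\to(t+4,y)$ if $(x,y)\notin D$.
\item[(T5)] $V_t\Rightarrow V_{t+j}$ for $5\le j\le h$.
\end{itemize}

\begin{prop}\label{prop:T}
The tournament $T=T(L,P,m)$ is semi-regular and $L$-layered, and it contains neither $W_k$ nor $E_k$ for $k=9L^2$. If $P$ has no solution, then $T$ is an $(L,P)$-model.
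\end{prop}

\begin{proof}
Conditions (A1)--(A5) hold by construction. A vertex of $V_t$ has exactly $m$ out-neighbors in $V_{t+3}\cup V_{t+4}$, exactly $m$ in $V_{t-3}\cup V_{t-4}$, and $(h-4)m$ in the layers at distance at least five. By Claim~\ref{claim:degree}, all out-degrees are $Lm/2$ or $Lm/2-1$. So $T$ is semi-regular.

Let $a_1,b_1,\dots,a_k,b_k$ be a transitive sequence in $T$. As $k>2(2L)^2$, we can find three indices, which we rename $1,2,3$ in order, such that $a_1,a_2,a_3$ lie in one class and $b_1,b_2,b_3$ lie in one class. We claim that these two classes coincide. If they lie in the same layer, this follows from (A1). Otherwise, suppose $a_1\in V_t$. The second case of Lemma~\ref{lem:stair}, applied to $a_1,a_2,a_3$ and $b_1,b_2$, gives $b_1\in V_{t-1}$. Applied to $b_1,b_2,b_3$ and $a_2,a_3$, it then gives $a_2\in V_{t-2}$, which is false.

The out-neighborhood of any vertex meets each class in an interval or the complement of an interval. So it cannot alternate along six vertices of one class, and $T$ does not contain $W_k$. Every cyclic triangle has an edge between different layers. Choosing such an edge $a_ib_i$ from each triangle of a copy of $E_k$ would contradict the previous paragraph, so $T$ does not contain $E_k$.

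Now assume that $P$ has no solution. For a pair $e$, let $\langle e\rangle\subseteq I$ be the interval spanned by the second coordinates of its entries. In a chain, (T2) shows that $f$ maps both ends of $\langle e_j\rangle$ into $\langle e_{j+1}\rangle$. Since $\langle e_j\rangle$ lies in one half of $I$, we get $f(\langle e_j\rangle)\subseteq\langle e_{j+1}\rangle$. Therefore, if a chain from $e$ to $e_*$ spells $u$, then
\begin{equation}\label{eq:chain}
\langle e\rangle\subseteq I_u\qquad\text{and}\qquad f^{|u|}(\langle e\rangle)\subseteq\langle e_*\rangle.
\end{equation}
Moreover, for $e\subseteq V_t$ and $e'\subseteq V_{t+3}$, we have $e\Rightarrow e'$ if and only if there is a single $w\in\Sigma^+$ with $\langle e\rangle\subseteq I_{U_1(w)}$ and $\langle e'\rangle\subseteq I_{U_2(w)}$. Together with~\eqref{eq:chain}, this gives (R1), and it gives (R2) because $U_i(aw)=u_i(a)U_i(w)$. If (R3) failed, there would be $w\in\Sigma^+$ and $x\in I_{U_1(w)}$ with $f^3(x)\in I_{U_2(w)}$. By (C2), $w$ would be a solution.
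\end{proof}

\section{The undecidability of Tur\'anability}\label{sec:main}

After fixing some notation in Section~\ref{sub:notation}, we deduce Theorems~\ref{thm:list} and~\ref{thm:main} from four auxiliary statements in Section~\ref{sub:overview}. These statements are proved in Sections~\ref{sub:frames}--\ref{sub:limit}.

\subsection{Notation}\label{sub:notation}

A sequence $(G_n)$ of oriented graphs is \emph{almost regular} if $|G_n|\to\infty$ and $\delta^0(G_n)/|G_n|\to1/2$. Thus $\kappa^0(H)<1/2$ if and only if there is no almost regular sequence of $H$-free oriented graphs.

A \emph{weak homomorphism} from $G$ to a tournament $T$ is a map $\psi:V(G)\to V(T)$ such that $u\to v$ implies $\psi(u)\to\psi(v)$ or $\psi(u)=\psi(v)$. A vertex $v$ is \emph{alone} in $\psi$ if its fiber $\psi^{-1}(\psi(v))$ is $\{v\}$. We will often use the fact that a fiber containing two vertices also contains every vertex that separates them. In particular, a cyclic triangle either lies in one fiber or is mapped onto a cyclic triangle.

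An \emph{$(\ell,K)$-ladder} is an array of distinct vertices $x_{s,i}$, where $0\le s<\ell$ and $i\in[K]$, with the following properties.
\begin{itemize}
\item Each \emph{row} $X_s=(x_{s,1},\dots,x_{s,K})$ is transitive, in this order or in the reverse order.
\item For $s<\ell-1$ and $i\ne j$, the vertex $x_{s,i}$ separates $x_{s,j}$ and $x_{s+1,j}$. That is, $x_{s+1,j}\to x_{s,i}$ if $x_{s,i}\to x_{s,j}$, and $x_{s,i}\to x_{s+1,j}$ otherwise.
\end{itemize}
The vertices $x_{s,i}$ with $1<i<K$ are \emph{interior}. Any subset of the columns of a ladder forms a ladder.

\subsection{Proofs of Theorems~\ref{thm:list} and~\ref{thm:main}}\label{sub:overview}

The first statement says that a single forbidden subgraph forces all the conditions of Section~\ref{sec:layered}.

\begin{prop}\label{prop:force}
From an odd $L\ge19$ and an instance $P$, one can compute an oriented graph $H(L,P)$ such that the following hold.
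\begin{enumerate}
\item[(a)] If $P$ has no solution, then $T(L,P,m)$ is $H(L,P)$-free for all even $m$.
\item[(b)] Let $(L_1,P_1)$ and $(L_2,P_2)$ be given, possibly equal. Suppose that some almost regular sequence avoids both $H(L_1,P_1)$ and $H(L_2,P_2)$. Then there are $k$ and an almost regular sequence of tournaments, containing neither $W_k$ nor $E_k$, each of which can be partitioned both as an $(L_1,P_1)$-model and as an $(L_2,P_2)$-model.
\end{enumerate}
\end{prop}

The next two lemmas are the places where the degree condition is used.

\begin{lemma}\label{lem:ladder}
Let $(R_n)$ be an almost regular sequence of tournaments containing neither $W_k$ nor $E_k$. For all $\ell\geq2$ and $K$, the tournament $R_n$ contains an $(\ell,K)$-ladder when $n$ is large.
\end{lemma}

\begin{lemma}\label{lem:chain}
Let $(R_n)$ be an almost regular sequence of $L$-layered tournaments. Each binary word is spelled by a chain in $R_n$ when $n$ is large.
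\end{lemma}

The last lemma shows that a ladder locates the layers.

\begin{lemma}\label{lem:rigid}
Let $\ell\ge2$ and $K\ge10(2L)^\ell$, and let $\psi$ be a weak homomorphism from an $(\ell,K)$-ladder to an $L$-layered tournament. Then either $\psi$ is constant on the interior vertices, or there are $t$ and $j$ such that $\psi(x_{s,j})\in V_{t+s}$ for all $s$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given an instance $P$, compute $H\coloneqq H(19,P)$. By Theorem~\ref{thm:pcp}, it is enough to show that each of (i)--(iii) is equivalent to $P$ having a solution.

Suppose $P$ has no solution. By Propositions~\ref{prop:T} and~\ref{prop:force}(a), there is an $H$-free semi-regular tournament of order $19m$ for every even $m$. So (i)--(iii) all fail.

Suppose $P$ has a solution $w$. If (ii) fails, then Proposition~\ref{prop:force}(b) gives an almost regular sequence of $(19,P)$-models. By Lemma~\ref{lem:chain}, one of them has a chain spelling $U_1(w)000$, contrary to Lemma~\ref{lem:solution}. So (ii) holds, and hence so does (i). By (ii), there is $\veps>0$ such that we can greedily find $\veps n$ disjoint copies of $H$ in every large semi-regular near-tournament of order $n$. Adding $\lceil1/\veps\rceil$ isolated vertices to $H$ therefore gives a tileable oriented graph, which proves (iii).
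\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
Let $P_0$ be the instance with $\Sigma=\emptyset$. We take the graphs $H(L,P_0)$ for odd $L\ge19$. By Propositions~\ref{prop:T} and~\ref{prop:force}(a), none of them is Tur\'anable.

Suppose that an almost regular sequence avoids both $H(L,P_0)$ and $H(L',P_0)$, where $L=2h+1<L'$. By Proposition~\ref{prop:force}(b) and Lemma~\ref{lem:ladder}, there are tournaments that are both $L$-layered and $L'$-layered and contain ladders with $h+2$ rows and arbitrarily many columns. After discarding columns, we may assume that each row lies in one class of the first partition.

Apply Lemma~\ref{lem:rigid} to the inclusion map, once for each partition. For the first partition, it gives $X_s\subseteq V_{t+s}$ for all $s$. Since $h+1\equiv-h\pmod L$, condition (A5) yields $X_{h+1}\Rightarrow X_0$. For the second partition, we have $5\le h+1\le(L'-1)/2$, so (A5) yields $x_{0,j}\to x_{h+1,j}$ for some $j$. This is a contradiction.
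\end{proof}

\subsection{Ladders and frames}\label{sub:frames}

\begin{proof}[Proof of Lemma~\ref{lem:rigid}]
First suppose that a fiber $F$ contains $x_{s,i}$ and $x_{s,j}$ with $j\ge i+2$. Let $X_{s'}$ be a row adjacent to $X_s$. Both $x_{s,i+1}$ and $x_{s',i+1}$ separate $x_{s,i}$ and $x_{s,j}$, so both lie in $F$. These two vertices are in turn separated by every other vertex of the row with index $\min\{s,s'\}$, so that whole row lies in $F$. Its two ends are separated by every interior vertex of the row with index $\max\{s,s'\}$. Thus $F$ contains the interior vertices of both rows. As $K\ge5$, we can repeat the argument from row to row, and $F$ contains all interior vertices.

We may therefore assume that $\psi$ is injective on the odd columns of each row. By pigeonhole, there are five odd columns on which each row is mapped into a single class. Fix $s<\ell-1$, and list these five columns in the transitive order of $X_s$. Let $a_1,a_2,a_3$ be the entries of $X_s$ in the first, third, and fifth of them. Let $y,y'$ be the entries of $X_{s+1}$ in the second and fourth. The six edges between these vertices are as in the first case of Lemma~\ref{lem:stair}.

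The cyclic triangle $a_1a_3y$ does not lie in one fiber, so its image is a cyclic triangle. Hence $\psi(y)$ is not in the layer of $\psi(a_1)$, and $\psi$ preserves all six edges. By Lemma~\ref{lem:stair}, $\psi(y)$ lies in the next layer. This holds for every $s$, so any of the five columns is as required.
\end{proof}

Fix $L$ and $P$, let $q$ be as in Section~\ref{sec:layered}, and set $K\coloneqq10(2L)^L$. Consider an $(L,K)$-ladder in a tournament, with rows indexed by $\Z_L$. A vertex $z$ outside the ladder is \emph{uniform} if, for each $s$, either $z\Rightarrow X_s$ or $X_s\Rightarrow z$. A uniform vertex $z$ has \emph{label} $(t,c)$ if
\[
X_{t-j}\Rightarrow z\Rightarrow X_{t+j}\qquad\text{for all } 5\le j\le h,
\]
where $c=1$ if $z\Rightarrow X_{t+2}$, and $c=0$ otherwise.

A vertex has at most one label. Indeed, suppose that both $t$ and $t+d$ work, with $1\le d\le h$. Since $h\ge9$, we can write $L-d=j+j'$ with $5\le j,j'\le h$. Then $X_{t-j}=X_{t+d+j'}$, so this row both dominates $z$ and is dominated by it, which is impossible.

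A \emph{frame} is a tournament consisting of an $(L,K)$-ladder and a set $Z$ of at most $q$ uniform vertices. It is \emph{valid} if all vertices of $Z$ have labels, and the partition by labels makes the tournament on $Z$ an $(L,P)$-model. There are finitely many invalid frames up to isomorphism, and they can be listed by an algorithm.

\begin{lemma}\label{lem:frame}
Every invalid frame $G$ has a vertex $v$ that is not alone in any weak homomorphism from $G$ to an $(L,P)$-model.
\end{lemma}

\begin{proof}
If $Z$ contains a cyclic triangle whose vertices have labels with the same first coordinate, let $v$ be a vertex of this triangle. Otherwise, let $v$ be an interior vertex of the ladder. Suppose that $v$ is alone in a weak homomorphism $\psi$ to an $(L,P)$-model. We show that $G$ is valid.

The map $\psi$ is not constant on the interior vertices, since $v$ either is one of them or separates two of them. By Lemma~\ref{lem:rigid}, after a cyclic shift of the layers there is $j$ with $\psi(x_{s,j})\in V_s$ for all $s$. Let $z\in Z$ with $\psi(z)\in V_t^c$. For $s\ne t$, the edge between $z$ and $x_{s,j}$ is preserved by $\psi$. So (A3) and (A5) show that $z$ has label $(t,c)$.

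Thus the labels partition $Z$ into classes, $\psi$ maps each of them into the corresponding class of the model, and all edges between distinct classes are preserved. A cyclic triangle inside a layer of $Z$ would lie in one fiber. By the choice of $v$, there is no such triangle, so $Z$ satisfies (A1).

In each of (P1) and (P2), the two vertices in the conclusion are separated by a vertex from another layer. Hence they have distinct images, and $Z$ inherits (A2) from the model. The remaining conditions involve only the classes and the edges between distinct layers, so $Z$ inherits them too. (Here we use that the two entries of a pair in a chain may coincide.) Therefore $G$ is valid, a contradiction.
\end{proof}

\subsection{From many forbidden tournaments to one forbidden graph}\label{sub:product}

The product $J\times G$ has vertex set $V(J)\times V(G)$, with $(u,v)\to(u',v')$ when $u\to u'$ and $v\to v'$. Note that
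\begin{equation}\label{eq:product}
J\times G\subseteq J(|G|)\qquad\text{and}\qquad J\times G\subseteq G(|J|).
\end{equation}
The next lemma is in the spirit of the theory of multiplicative digraphs~\cite{HHMN}. The dichotomy in its proof is the one behind the lexicographic Ramsey theorem of Fishburn and Graham~\cite{FG}.

\begin{lemma}\label{lem:product}
From $k$ and oriented graphs $J$ and $G$, one can compute $M$ with the following property. Suppose that a tournament $T$ contains $J(M)\times G(M)$ but contains neither $W_k$ nor $J$. Then there are weak homomorphisms $\psi_u$ from $G$ to $T$, for $u\in V(J)$, such that every vertex of $G$ is alone in at least one of them.
\end{lemma}

\begin{proof}
Write the vertices of the copy of $J(M)\times G(M)$ as $\varphi(u,i;v,j)$, where $u\in V(J)$, $v\in V(G)$, and $i,j\in[M]$. Let $M_0\coloneqq4k+1+|J|+|G|$.

There is one copy of $[M]$ for each vertex of $J$ and each vertex of $G$. Color each choice of a pair from every copy by the tournament that $T$ induces on the corresponding $4|J||G|$ vertices. By the product Ramsey theorem~\cite{GRS}, for a computable $M$ there are homogeneous subsets of size $M_0+1$. Discard their largest elements and rename each subset $[M_0]$. Now the direction of the edge of $T$ between $\varphi(u,i;v,j)$ and $\varphi(u',i';v',j')$ depends only on
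\begin{itemize}
\item the vertices $u,u',v,v'$,
\item the relative order of $i$ and $i'$, if $u=u'$, and
\item the relative order of $j$ and $j'$, if $v=v'$.
\end{itemize}

We have $\varphi(u,i;v,j)\to\varphi(u,i';v,j')$ whenever $i<i'$ and $j<j'$. Call $(u,v)$ \emph{$J$-led} if this also holds when $i<i'$ and $j>j'$, and \emph{$G$-led} otherwise. Thus, when $i\ne i'$ and $j\ne j'$, the edge points towards the larger $i$ in the $J$-led case and towards the larger $j$ in the $G$-led case.

\begin{claim}\label{claim:led}
If $(u,v)$ is $J$-led and $u'\ne u$, then the edge between $\varphi(u,i;v,j)$ and $\varphi(u',i';v,j')$ has the same direction for $j<j'$ as for $j>j'$. Symmetrically, if $(u,v)$ is $G$-led and $v'\ne v$, then the edge between $\varphi(u,i;v,j)$ and $\varphi(u,i';v',j')$ has the same direction for $i<i'$ as for $i>i'$.
\end{claim}

\begin{claimproof}
Suppose that the first statement fails. Choose distinct $j_1,\dots,j_{2k}$ lying alternately on the two sides of $k+1$. The sequence $\varphi(u,s;v,j_s)$, $s\in[2k]$, is transitive. If we start on the appropriate side, then it forms a copy of $W_k$ together with $\varphi(u',1;v,k+1)$, a contradiction. The second statement is symmetric.
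\end{claimproof}

Fix $v$, and suppose that $(u,v)$ is $J$-led for every $u$. Choose distinct values $j(u)$ for $u\in V(J)$. If $u\to u'$, then $\varphi(u,1;v,j)\to\varphi(u',1;v,j')$ for $j<j'$, and so for all $j\neq j'$ by Claim~\ref{claim:led}. Hence $u\mapsto\varphi(u,1;v,j(u))$ embeds $J$ into $T$, which is impossible. So for every $v$ there is some $u$ for which $(u,v)$ is $G$-led.

Now fix $u$. For distinct $v,v'\in V(G)$, the \emph{type} of $(v,v')$ records the direction between $\varphi(u,i;v,j)$ and $\varphi(u,i';v',j')$ for $i<i'$ and for $i>i'$. Write $v\sim v'$ if $v=v'$, or if in both cases the edge points towards the larger of $i$ and $i'$.

Suppose that $v\sim v'$ with $v\ne v'$, and let $w\notin\{v,v'\}$. Let $v_s$ alternate between $v$ and $v'$, starting with either. The sequence $\varphi(u,s;v_s,s)$, $s\in[4k+1]$, is transitive. The vertex $\varphi(u,2k+1;w,1)$ does not form a copy of $W_k$ with its first $2k$ terms or with its last $2k$ terms. It follows that $(v,w)$ and $(v',w)$ have the same type. Therefore $\sim$ is an equivalence relation, and the type of an inequivalent pair depends only on the two equivalence classes.

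Choose representatives $r_1,r_2,\dots$ of the equivalence classes, and set $\psi_u(v)\coloneqq\varphi(u,s;r_s,1)$ when $v\sim r_s$. Suppose $v\to v'$ and $v\not\sim v'$. For $i<i'$, the edge points from $\varphi(u,i;v,j)$ to $\varphi(u,i';v',j')$ because it is an edge of the product. As $v\not\sim v'$, the same holds for $i>i'$. The representatives have the same type, so $\psi_u(v)\to\psi_u(v')$. Thus $\psi_u$ is a weak homomorphism whose fibers are the equivalence classes. By Claim~\ref{claim:led}, $v$ is alone in $\psi_u$ whenever $(u,v)$ is $G$-led.
\end{proof}

We also need a removal lemma. The following is a special case of the theorem of Austin and Tao that every hereditary property of directed graphs is testable with one-sided error.

\begin{theorem}[Austin, Tao~\cite{AT}]\label{thm:removal}
Let $\G$ be a finite family of tournaments. Let $(R_n)$ be a sequence of tournaments with $|R_n|\to\infty$ such that $R_n$ has $o(|R_n|^{|G|})$ copies of each $G\in\G$. Then, for large $n$, one can reverse $o(|R_n|^2)$ edges of $R_n$ so that no member of $\G$ remains.
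\end{theorem}

\begin{proof}[Proof of Proposition~\ref{prop:force}]
Let $k\coloneqq9L^2$, and list the invalid frames as $G_1,\dots,G_p$. Define $J_0\coloneqq W_k$ and
\[
J_i\coloneqq J_{i-1}(M_i)\times G_i(M_i)\qquad\text{for } i\in[p+1],
\]
where $G_{p+1}\coloneqq E_{k|J_p|}$ and $M_i$ is given by Lemma~\ref{lem:product} for $k$, $J_{i-1}$, and $G_i$. We set
\[
H(L,P)\coloneqq J_{p+1}\qquad\text{and}\qquad\G(L,P)\coloneqq\{W_k,G_1,\dots,G_{p+1}\}.
\]
Every step of this definition is effective.

\medskip\noindent\textbf{Part (a).}
By Proposition~\ref{prop:T}, $T\coloneqq T(L,P,m)$ is an $(L,P)$-model that does not contain $J_0=W_k$. By Lemmas~\ref{lem:frame} and~\ref{lem:product} and induction, $T$ contains none of $J_1,\dots,J_p$.

Suppose that $T$ contains $J_{p+1}$. By Lemma~\ref{lem:product} and pigeonhole, there is a weak homomorphism from $E_{k|J_p|}$ to $T$ for which $k$ of the triangles each have a vertex that is alone. These triangles are mapped onto cyclic triangles, and their images are disjoint. Indeed, if $a\in\Delta_i$ and $a'\in\Delta_j$ with $i<j$ shared a fiber, then that fiber would also contain the out-neighbor of $a$ in $\Delta_i$, which separates them. Hence $T$ contains $E_k$, contrary to Proposition~\ref{prop:T}.

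\medskip\noindent\textbf{Part (b).}
Let $(A_n)$ be the given sequence, and let $\G\coloneqq\G(L_1,P_1)\cup\G(L_2,P_2)$. By~\eqref{eq:product} and induction, there is $M$ such that, for every $G\in\G$, the tournament $G(M)$ contains $H(L_1,P_1)$ or $H(L_2,P_2)$. So $A_n$ contains no such $G(M)$.

Add $o(|A_n|^2)$ edges to $A_n$ to obtain a tournament. Suppose that some $G\in\G$ has positive density in these tournaments along a subsequence. By supersaturation~\cite{ES}, a positive proportion of the vertex sets of size $2^M|G|$ span a blow-up of $G$ with parts of size $2^M$. Each such set contains $G(M)$, because a tournament of order $2^M$ has a transitive subtournament of order $M$. Only an $o(1)$ proportion of these sets contain an added edge. So $A_n$ contains $G(M)$ for some $n$, a contradiction.

We can therefore apply Theorem~\ref{thm:removal}. After the reversals, we delete $o(|A_n|)$ vertices so that each remaining vertex meets only $o(|A_n|)$ reversed edges. This gives an almost regular sequence $(R_n)$ of tournaments with no member of $\G$. In particular, they contain neither $W_{k'}$ nor $E_{k'}$ for some fixed $k'$.

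Fix $i\in[2]$, and let $K$ and $q$ be the parameters for $(L_i,P_i)$. By Lemma~\ref{lem:ladder}, $R_n$ contains an $(L_i,K\omega_n)$-ladder for some $\omega_n\to\infty$. Cut it into $\omega_n$ ladders, each with $K$ consecutive columns. Since $R_n$ is $W_{k'}$-free, the direction of the edges between a fixed vertex and a row changes fewer than $2k'$ times along that row. Thus each vertex is uniform for all but at most $2k'L_i+1$ of the small ladders. By averaging, for one of them the set $Z_i$ of uniform vertices has size $(1-o(1))|R_n|$.

Any set of at most $q$ vertices of $Z_i$ forms a frame with this ladder, and the frame is valid because $R_n$ contains no invalid frame. So all vertices of $Z_i$ have labels, and $Z_i$ induces an $(L_i,P_i)$-model. The tournaments induced by $Z_1\cap Z_2$ form the required sequence.
\end{proof}

\subsection{Consequences of almost regularity}\label{sub:limit}

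It remains to prove Lemmas~\ref{lem:ladder} and~\ref{lem:chain}. In each case, if the conclusion fails, we pass to a subsequence on which it always fails. We then take an ultraproduct $R$ of this subsequence along a non-principal ultrafilter. By {\L}o\'s's theorem, it is enough to find the required finite configuration in $R$.

We use the Loeb measure $\mu$ on $R$ (see, e.g.,~\cite{ElSz}). The measure of an \emph{internal} set, that is, an ultraproduct of vertex subsets, is the ultralimit of their densities. Every set of positive measure has an internal subset of positive measure. Almost regularity gives
\begin{equation}\label{eq:half}
\mu(N^+(x))=1/2\qquad\text{for every vertex } x \text{ of } R.
\end{equation}
If $X$ is a nonempty internal transitive set, the \emph{position} of $x\in X$ is $p(x)\coloneqq\mu(N^-(x)\cap X)$. The map $p$ is non-decreasing along $X$, is onto $[0,\mu(X)]$, and sends the restriction of $\mu$ to Lebesgue measure.

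For Lemma~\ref{lem:ladder}, we need the following case of the theorem that a tournament whose strong components are heroes is itself a hero.

\begin{theorem}[Berger, Choromanski, Chudnovsky, Fox, Loebl, Scott, Seymour, Thomass\'e~\cite{heroes}]\label{thm:hero}
For every $k$, there is $d$ such that each $E_k$-free tournament can be partitioned into $d$ transitive sets.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:ladder}]
By Theorem~\ref{thm:hero}, $R$ has a finite partition into internal transitive sets.

\begin{claim}\label{claim:step}
Let $X$ be an internal transitive set with $\mu(X)>0$. There are an open interval $B\subseteq(0,\mu(X))$, an internal transitive set $Y$ with $\mu(Y)>0$, and a measurable map $\tau:Y\to B$ whose level sets are null, with the following property. For all $y\in Y$ and all $x\in X$ with $p(x)\in B$,
\[
y\to x\ \text{ if } p(x)<\tau(y),\qquad\text{and}\qquad x\to y\ \text{ if } p(x)>\tau(y).
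\]
\end{claim}

\begin{claimproof}
Since $R$ is $W_k$-free, each vertex $y$ separates fewer than $2k$ pairs of consecutive vertices of $X\setminus\{y\}$. We call the positions of these pairs the \emph{switches} of $y$. They are measurable functions of $y$. A switch $s\in(0,\mu(X))$ is \emph{rising} if $y\to x$ whenever $p(x)$ is slightly less than $s$, and $x\to y$ whenever $p(x)$ is slightly greater than $s$.

For a Borel set $A\subseteq(0,\mu(X))$, let $\nu(A)$ be the expected number of rising switches in $A$ of a $\mu$-random vertex. Then $\nu$ is a finite measure. Let $S$ be the countable set of reals that are a switch for a set of vertices of positive measure.

Take $a<b$ in $(0,\mu(X))\setminus S$, and vertices $x_a,x_b\in X$ with these positions. By~\eqref{eq:half},
\[
\mu(\{y:x_b\to y\to x_a\})=\mu(\{y:x_a\to y\to x_b\})\ge b-a.
\]
Almost every vertex counted on the left has no switch at $a$ or $b$, and so has a rising switch in $(a,b)$. Hence $\nu$ dominates Lebesgue measure. In particular, $\nu$ is not concentrated on $S$, so a set of vertices $y$ of positive measure have a rising switch outside $S$.

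Each such switch lies in an open subinterval of $(0,\mu(X))$ that has rational endpoints and contains no other switch of $y$. So a single interval $B$ works for a set of vertices $y$ of positive measure. Let $\tau(y)$ be the switch of $y$ in $B$. The level sets of $\tau$ are null because $\tau(y)\notin S$. Finally, pass to an internal subset $Y$ of positive measure inside one of the transitive parts.
\end{claimproof}

Start with a transitive part $Y_0$ of positive measure and apply Claim~\ref{claim:step} repeatedly. We obtain internal transitive sets $Y_1,\dots,Y_{\ell-1}$, intervals $B_s$ of positions in $Y_s$, and maps $\tau_{s+1}:Y_{s+1}\to B_s$. Let $K'$ be large. We choose rows of length $K'$, starting from the last.

Pick $x_{\ell-1,1},\dots,x_{\ell-1,K'}\in Y_{\ell-1}$ with distinct values of $\tau_{\ell-1}$. Suppose that row $s+1$ has been chosen, with distinct values $\theta_i\coloneqq\tau_{s+1}(x_{s+1,i})$. Pick $x_{s,i}\in Y_s$ so that its position lies in $B_s$, is less than $\theta_i$, and is greater than every $\theta_j<\theta_i$. Each choice is made from a set of positive measure. So we can keep all vertices distinct and, if $s\ge1$, keep the values of $\tau_s$ on the new row distinct.

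For $i\ne j$, both $x_{s+1,j}\to x_{s,i}$ and $x_{s,i}\to x_{s,j}$ are now equivalent to $\theta_i<\theta_j$. By repeated use of the Erd\H{o}s--Szekeres theorem, we can select and order $K$ columns so that every row is transitive in this order or its reverse. These columns form a ladder.
\end{proof}

For Lemma~\ref{lem:chain}, we show that the degree condition forces each class to cover the whole of the next layer, as the two branches of $f$ do.

\begin{proof}[Proof of Lemma~\ref{lem:chain}]
The tournament $R$ is $L$-layered, with internal classes. Let $m_t\coloneqq\mu(V_t)$, and measure positions within layers. Define the open intervals
\[
B_t^0\coloneqq(0,\mu(V_t^0))\qquad\text{and}\qquad B_t^1\coloneqq(\mu(V_t^0),m_t).
\]
For each $s\in(0,m_t)$, fix a vertex $x_t(s)\in V_t$ with position $s$. By (A1), $x_t(s)\in V_t^c$ when $s\in B_t^c$. Set
\[
\phi_t(s)\coloneqq\mu\big(N^-(x_t(s))\cap V_{t+1}\big)\qquad\text{and}\qquad\lambda_t^c(s)\coloneqq\mu\big(N^+(x_t(s))\cap V_{t-1}^c\big).
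\]
By (P1), $\phi_t$ is non-increasing on each $B_t^c$. By (P2), $\lambda_t^c$ is non-increasing, and the in-neighbors of $x_t(s)$ in $V_{t+1}$ form an initial segment. Thus, for $y\in V_{t+1}$,
\begin{equation}\label{eq:cut}
y\to x_t(s)\ \text{ if } p(y)<\phi_t(s),\qquad\text{and}\qquad x_t(s)\to y\ \text{ if } p(y)>\phi_t(s).
\end{equation}

Counting the out-neighbors of $x_t(s)$ and using~\eqref{eq:half}, we obtain
\[
\tfrac12=(m_t-s)+(m_{t+1}-\phi_t(s))+\lambda_t^0(s)+\lambda_t^1(s)+\rho_t(s),
\]
where $\rho_t$ is the contribution of the layers at distance at least two. The function $\rho_t$ takes only countably many values. This follows from (A3)--(A5), since a family of disjoint sets has only countably many members of positive measure.

The other terms are piecewise monotone, so $\rho_t$ is differentiable almost everywhere. Its derivative, where it exists, vanishes at every non-isolated point of a level set. There are only countably many other points, so $\rho_t'=0$ almost everywhere. Therefore
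\begin{equation}\label{eq:flux}
|\phi_t'|=1+|(\lambda_t^0)'|+|(\lambda_t^1)'|\qquad\text{almost everywhere on }(0,m_t).
\end{equation}
In particular, $\phi_t(s)-\phi_t(s')\ge s'-s$ for $s<s'$ in $B_t^c$, and so $0<\phi_t<m_{t+1}$ on $B_t^c$.

By (P1), the out-neighbors in $V_t^c$ of a vertex of $V_{t+1}$ form an initial segment of $V_t^c$. Hence~\eqref{eq:cut} shows that $\lambda_{t+1}^c(z)$ is the length of the interval $\{s\in B_t^c:\phi_t(s)>z\}$. By the previous paragraph, this is a $1$-Lipschitz function of $z$ that decreases from $\mu(V_t^c)$ to $0$ on $(0,m_{t+1})$. It is therefore absolutely continuous, and
\[
\int_0^{m_{t+1}}|(\lambda_{t+1}^c)'|=\mu(V_t^c).
\]
(If $m_{t+1}=0$, then $B_t^c$ is empty and both sides vanish.) Integrating~\eqref{eq:flux} and summing over $t$, we find that
\[
\sum_{t,c}\int_{B_t^c}|\phi_t'|=\sum_tm_t+\sum_{t,c}\mu(V_t^c)=2=\sum_{t,c}m_{t+1}.
\]
On the other hand, $\int_{B_t^c}|\phi_t'|\le m_{t+1}$ for each $t$ and $c$, by monotonicity. So equality holds in every one of these inequalities. It follows that $\phi_t$ has no jumps on $B_t^c$ and maps $B_t^c$ onto $(0,m_{t+1})$.

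Call a pair $(a,b)$ in a layer \emph{wide} if $p(a)<p(b)$. Given a wide pair $(a,b)$ in $V_{t+1}$ and $c\in\{0,1\}$, we can now choose $s<s'$ in $B_t^c$ with $\phi_t(s),\phi_t(s')\in(p(a),p(b))$. Then $e=(x_t(s),x_t(s'))$ is a wide pair in $V_t^c$, and $a\Rightarrow e\Rightarrow b$ by~\eqref{eq:cut}. Starting from any wide pair and reading the given word backwards, we obtain a chain that spells it.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

\subsection{Tur\'anability}
Some authors, for example those of~\cite{CLWZ}, define Tur\'anability using only regular tournaments. Our results hold for this definition too. A semi-regular tournament of even order becomes regular when we add a vertex that dominates exactly the vertices of larger out-degree. If the original tournament is $H$-free, the new one has no two disjoint copies of $H$. So we can use $Q_{102}$ in Theorem~\ref{thm:counter}, and two disjoint copies of $H(L,P)$ in the other two theorems. The positive statements survive because they were proved for all almost regular sequences.

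The proof of Theorem~\ref{thm:main} also shows that no computable function of $|H|$ bounds the order from which a Tur\'anable graph $H$ is guaranteed to appear. Given such a bound, we could decide whether $P$ has a solution by searching for $H(19,P)$ in one large tournament $T(19,P,m)$.

We have not tried to minimize the graph in Theorem~\ref{thm:counter}, which has $303$ vertices.

\begin{question}
What is the smallest order of a counterexample to Conjecture~\ref{conj:AX}?
\end{question}

\subsection{Tileability}
Theorem~\ref{thm:main}(iii) does not show that tileability itself is undecidable, because we have no computable bound on the number of isolated vertices added in its proof. We leave this problem open.

\begin{question}
Is there an algorithm that decides whether an oriented graph is tileable?
\end{question}

\subsection{Semi-degree thresholds}
For the graphs $H(L,P)$, properties (i) and (ii) of Theorem~\ref{thm:main} are equivalent. We do not know whether this is true in general.

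\begin{question}
Does every Tur\'anable oriented graph $H$ satisfy $\kappa^0(H)<1/2$?
\end{question}

\end{document}
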